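\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[left=2.7cm,right=2.7cm,top=3.5cm,bottom=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Div}{\mathrm{Div}}
\DeclareMathOperator{\dv}{div}
\newcommand{\Hp}{\mathcal{H}_p}
\newcommand{\HRM}{\mathcal{H}_p^{\mathrm{RM}}}
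\newcommand{\RM}{\mathcal{RM}}
\newcommand{\Mx}{\mathcal{M}^\times}
\newcommand{\Ax}{\mathcal{A}^\times}
\newcommand{\Mb}{\overline{\mathcal{M}}}
\newcommand{\Xb}{\overline{X}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sK}{\mathscr{K}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\too}{\longrightarrow}

\begin{document}

\title{An exact reciprocity law for real quadratic singular moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sprehe proved that the real quadratic singular moduli of Darmon--Vonk are antisymmetric for RM points in different fields, after applying a Hecke operator, and up to roots of units. We remove these three restrictions for the Ihara group. We also prove a Weil reciprocity law, with sign $(-1)^n$, for all parabolic rigid meromorphic cocycles of any level on a quaternion algebra over a totally real field that is split at $n$ real places. The law is exact apart from a contribution of the elliptic points. This contribution is trivial for even $n$, and we give it in closed form for $n=1$.
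\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
The difference $j(\tau_1)-j(\tau_2)$ of two singular moduli changes only by a sign when the two CM points are interchanged. On a modular curve of positive genus there is no Hauptmodul, and the symmetry survives in the form of Weil reciprocity: modular functions $f_1,f_2$ with disjoint divisors satisfy $f_1(\dv f_2)=f_2(\dv f_1)$. This article establishes the counterparts of both statements in the theory of real multiplication.

Let $\Hp$ be Drinfeld's upper half-plane, $\Mx$ the group of non-zero rigid meromorphic functions on it, and $\Gamma=\SL_2(\Z[1/p])$. Darmon and Vonk \cite{DV1} replace modular functions by rigid meromorphic cocycles, which are certain classes $J\in\HH^1(\Gamma,\Mx)$. The divisor of $J$ is a finite combination of $\Gamma$-orbits of RM points. Its value at an RM point $\tau$ with automorph $\gamma_\tau$ is $J[\tau]=J(\gamma_\tau)(\tau)$. They conjectured that these values are inverted when the divisor and the point of evaluation are interchanged \cite[Remark 3.19]{DV1}.

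Sprehe \cite{Sp} proved the following form of the conjecture, for the Ihara group and for maximal orders in indefinite quaternion algebras over $\Q$. There is a non-zero ideal $\mathcal I_p$ of Hecke operators $T$ for which $T(\omega)$ is always the divisor of a cocycle $\mathcal J^T_\omega$. If $\tau$ and $\omega$ are defined over different real quadratic fields, then
\begin{equation}\label{eq:sprehe}
\mathcal J_\omega^T[\tau]\cdot\mathcal J^T_\tau[\omega]\in E_\tau\cdot E_\omega .
\end{equation}
Here $E_\tau$ is the group of all roots of all powers of the unit $\varepsilon_\tau$ attached to $\tau$.

Our first result needs no Hecke operator, no groups $E_\tau$, and no condition on the fields. Darmon and Vonk attach to an RM point $\omega$ an infinite product $J_\omega\in\HH^1(\Gamma,\Mx/\C_p^\times)$. Its value $J_p(\tau,\omega)$ at $\tau$ is defined by lifting $J_\omega$ to $\Mx$ over a conjugate of $\SL_2(\Z)$ that contains $\gamma_\tau$. Such a lift is unique up to a character with values in $\mu_{12}$.

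\medskip\noindent
{\bf Theorem A [Theorem \ref{thm:ihara}].} {\em Let $p$ be any prime. For all RM points $\tau\notin\Gamma\omega$ we have
\[
J_p(\tau,\omega)=J_p(\omega,\tau)^{-1}\quad\text{in }\C_p^\times/\mu_{12}.
\]
On the diagonal, $J_p(\tau,\tau)=\varepsilon_\tau^{\pm1}$ in $\C_p^\times/\mu_{24}$. The sign depends on the side of the geodesic of $\tau$ on which the base cusp of the cocycle lies.}

\medskip
Now let $F$ be a totally real field and $\mathfrak p$ a prime of $F$. Let $B/F$ be a quaternion algebra that is split at $\mathfrak p$ and at exactly $n\ge1$ real places, and let $\Gamma\subset B_1^\times/\{\pm1\}$ be any $\mathfrak p$-arithmetic group. Rigid meromorphic cocycles are then classes in $\HH^n(\Gamma,\Mx)$; see Gehrmann \cite{Ge} and Guitart--Masdeu--Xarles \cite{GMX}. A cocycle is \emph{parabolic} if it is cohomologous to a constant cocycle on the stabilizer of each cusp. This condition is part of the definition in \cite{DV1}, and it is empty if $B$ is a division algebra.

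A point $x\in\Hp$ is \emph{elliptic} if its stabilizer $\Gamma_x$ is finite and non-trivial. If $n=1$, let $\gamma_x$ be the generator of $\Gamma_x$ that rotates the complex upper half-plane counterclockwise by $2\pi/|\Gamma_x|$. Let $\zeta_x\in\C_p^\times$ be the derivative of $\gamma_x$ at $x$, and define $\nu_x(J)$ modulo $|\Gamma_x|$ by $J(\gamma_x)(x)=\zeta_x^{\nu_x(J)}$.

\medskip\noindent
{\bf Theorem B [Theorem \ref{thm:weil}].} {\em Let $J_1,J_2$ be parabolic rigid meromorphic cocycles with disjoint divisors. If $n$ is even, or if $\Gamma$ has no elliptic points, then
\[
J_1[\dv J_2]=J_2[\dv J_1]^{(-1)^n}.
\]
In general this holds up to a root of unity whose order divides the least common multiple of the orders $|\Gamma_x|$ of the elliptic points. If $n=1$, then
\[
J_1[\dv J_2]\cdot J_2[\dv J_1]=\prod_{x\in\Gamma\backslash\Hp\ \mathrm{elliptic}}\zeta_x^{\,\nu_x(J_1)\,\nu_x(J_2)}.
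\]}

For instance, antisymmetry holds exactly for $\PSL_2(\Z[1/p])$ if $p\equiv1\pmod{12}$. The elliptic factor is non-trivial for suitable cocycles when $p=5$ (Example \ref{ex:elliptic}). Without parabolicity the law can fail by a factor that is not a $p$-adic unit (Example \ref{ex:cusp}). For odd $n\geq3$ we express the elliptic factor by auxiliary homology classes in \eqref{eq:general}, but we do not give it in closed form.

Theorem B requires both divisors to be principal, whereas \eqref{eq:sprehe} involves the Hecke operator only once. The next result is the exact and general form of \eqref{eq:sprehe}, which it implies (Remark \ref{rem:sprehe}). Let $e$ be the exponent of the torsion subgroup of $\HH_n(\Gamma,\Z)$, and let $T^*$ be the adjoint of $T$.

\medskip\noindent
{\bf Theorem C [Theorem \ref{thm:hecke}].} {\em Suppose that $T$ and $T^*$ annihilate $\HH_{n+1}(\Gamma,\Z)$. For every RM point $\omega$ there are parabolic rigid meromorphic cocycles $J^T_\omega$ and $J_\omega^{T^*}$, with divisors $e^2T(\omega)$ and $e^2T^*(\omega)$, such that
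\[
J^T_\omega[\tau]=J^{T^*}_\tau[\omega]^{(-1)^n}\quad\text{in }\C_p^\times
\]
whenever the two cocycles are regular at the respective points.}

\medskip
In the body of the article we define two one-sided values of a cocycle at a point of its own divisor. With these values, Theorems B and C hold without the assumptions of disjointness and regularity.

The proofs rest on a theta product
\[
\Theta\colon\HH_n(\Gamma,\Div^0(\Hp))\too\HH^n_c(\Gamma,\Mx/\C_p^\times).
\]
The value of $\Theta(z_1)$ on $z_2$ is a convergent product of cross-ratios raised to intersection numbers, so it is $(-1)^n$-symmetric. The main point is that this accounts for all cocycles: $\Theta$ is an isomorphism if $\Gamma$ is torsion-free, and for every $\Gamma$ each parabolic rigid meromorphic cocycle is a theta product.

For $n=0$, such products are the theta functions of Manin--Drinfeld \cite{MD}. The idea of weighting cross-ratios by intersection numbers is due to Darmon and Vonk \cite{DV3}. In \cite{DV4} they define a $p$-adic Green's function on real quadratic geodesic cycles. For $F=\Q$ and disjoint divisors, our pairing should be regarded as a multiplicative form of that function, and we claim no novelty for its antisymmetry in that case. For the Ihara group, a reciprocity between lifting obstructions and values of analytic theta cocycles appears in \cite{DV2}. Homology with coefficients in $\Div^0(\Hp)$ is taken from \cite{Gr,GMX}, and complexes of transversal chains from \cite{DGL,Sp}. The computation of divisor-valued cohomology by Shapiro's lemma and duality is Gehrmann's \cite{Ge}; see also \cite{GS}. What we add is the duality for meromorphic functions themselves, the treatment of torsion and of the diagonal, and the extension to all $F$ and $n$.

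The article is organized as follows. Section \ref{sec:div} treats divisor-valued cocycles and Section \ref{sec:theta} treats theta products. Section \ref{sec:eval} defines values and proves the symmetry of the pairing. Theorems B, C and A are proved in Sections \ref{sec:weil}, \ref{sec:hecke} and \ref{sec:DV}, respectively.

\section*{Preliminaries and notations}
\subsubsection*{Groups}
Let $F$, $\mathfrak p$, $B$ and $n\geq 1$ be as above, and put $k=F_{\mathfrak p}\subset\C_p$. Let $G\subset B^\times/F^\times$ be the group of elements of totally positive reduced norm. It acts on $X=\mathcal H^n$, where $\mathcal H$ is the complex upper half-plane with its usual orientation. It also acts on $\Hp=\PP^1(\C_p)\setminus\PP^1(k)$ and on the Bruhat--Tits tree, whose sets of vertices and edges are denoted by $\cV$ and $\cE$.

The group $\Gamma\subset B_1^\times/\{\pm1\}\subset G$ is commensurable with the group of norm one units of an $\mathcal O_F[1/\mathfrak p]$-order. By strong approximation, it is dense in $\PSL_2(\R)^n$ and has finitely many orbits on $\cV$. The stabilizers $\Gamma_v$ are arithmetic groups. The group $\Gamma$ has finite virtual cohomological dimension and finitely generated integral homology \cite{BS2}. Its finite subgroups fix a point of $X$, so they are cyclic.

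Divide $\cV$ into even and odd vertices, and orient each edge from its even to its odd end. Let $\rho\colon\Hp\to\cV$ send a point to the vertex to which it reduces, or to the even end of the open edge to which it reduces. This map is $\Gamma$-equivariant.

\subsubsection*{Functions}
Let $\Ax\subset\Mx$ be the group of invertible analytic functions, and put $\Mb=\Mx/\C_p^\times$. The action is $(gf)(z)=f(g^{-1}z)$. We use two theorems from \cite[Theorems 2.7.6 and 2.7.11]{FvdP}. First, every locally finite divisor on $\Hp$ is the divisor of an element of $\Mx$. Second, the slopes of $\log|f|$ along the edges identify $\Ax/\C_p^\times$ with the $\Z$-valued harmonic cochains on the tree, that is, with the $\Z$-valued measures of total mass zero on $\PP^1(k)$.

For $S\subset\Hp$, let $\Div^0(S)\subset\Z[S]$ be the group of finite divisors of degree zero. For $d\in\Div^0(\Hp)$, let $[d]\in\Mb$ be the class of a rational function with divisor $d$. For disjoint $d,d'\in\Div^0(\Hp)$, the cross-ratio $(d;d')=[d](d')$ is symmetric and $G$-invariant.

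\section{Divisor-valued cocycles}\label{sec:div}
\subsection{Special points}
Suppose that $x\in\Hp$ has a non-trivial stabilizer in $G$. Then $G_x=G\cap(K^\times/F^\times)$ for a quadratic field extension $K\subset B$ of $F$ in which $\mathfrak p$ does not split. We write $\bar x$ for the second fixed point of $G_x$. If $t\le n$ real places of $F$ split in $K$, then $\Gamma_x$ has rank $t$ by Dirichlet's unit theorem. If $t>0$, then $\Gamma_x$ is torsion-free, because its non-trivial elements are hyperbolic at these places.

We call $x$ an \emph{RM point} if $t=n$, and write $\HRM$ for the set of RM points. For $\tau\in\HRM$, let $\Delta_\tau\subset X$ be the product of the $n$ axes of $G_\tau$. We orient the axes $G$-equivariantly. This determines a generator $c_\tau$ of $\HH_n(\Gamma_\tau,\Z)=\HH_n(\Gamma_\tau\backslash\Delta_\tau)$. By Shapiro's lemma,
\[
\RM(\Gamma):=\HH_n(\Gamma,\Z[\HRM])
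\]
is free on the classes $(\tau):=c_\tau\otimes\tau$ with $\tau\in\Gamma\backslash\HRM$, and
\begin{equation}\label{eq:shapiro}
\HH_n(\Gamma,\Z[\Hp])=\RM(\Gamma)\oplus\bigoplus_{x\in\Gamma\backslash\Hp\ \mathrm{elliptic}}\HH_n(\Gamma_x,\Z)\otimes x .
\end{equation}
If $x$ is elliptic, then $G_x$ has a unique fixed point $P_x\in X$. Moreover $\bar x\notin Gx$. Indeed, an element of $G$ mapping $x$ to $\bar x$ would normalize $G_x$ and hence fix $P_x$. It would then commute with the infinite group $G_x$ and hence fix $x$.

\subsection{Chains in general position}
Put $\Xb=X$ if $B$ is a division algebra. Otherwise let $\Xb$ be the Borel--Serre bordification \cite{BS1}. It is a contractible manifold with boundary and with interior $X$, on which $G$ acts. Its boundary components are contractible and are indexed by the cusps $\PP^1(F)$. In both cases, arithmetic groups act properly and cocompactly on $\Xb$.

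A singular simplex of $\Xb$ is called \emph{smooth} if each of its open faces is mapped either into $\partial\Xb$ or smoothly into $X$. A \emph{family} $\cS$ is a countable $G$-stable set of smooth simplices in $X$ that is closed under taking faces. A simplex is \emph{in general position} to $\cS$ if its $i$-dimensional faces are disjoint from the $j$-simplices of $\cS$ whenever $i+j<2n$. For $W\subset\Xb$, let $\sC_\bullet(W)$ be spanned by the smooth simplices in $W$ that are in general position to $\cS$ and whose vertices have trivial stabilizer in $G$.

\begin{lemma}\label{lem:position}
Let $W$ be $\Xb$, a boundary component, or a contractible open subset of $X$. Then $\sC_\bullet(W)$ is a free resolution of $\Z$ over the stabilizer of $W$ in $G$.
\end{lemma}
\begin{proof}
Freeness follows from the condition on the vertices. Almost every point of $W$ is an allowed vertex. So it suffices to extend any allowed map $\partial\Delta^i\to W$ to an allowed $i$-simplex $\sigma$, since the simplicial set of allowed simplices is then contractible.

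A continuous extension exists, which settles the case of a boundary component. In the other cases, a collar and smooth approximation let us assume that the interior is mapped smoothly into $W\cap X\subset\C^n$. On the interior, replace $\sigma(t)$ by $\sigma(t)+\phi(t)u$. Here $u\in\C^n$ has norm less than $1$, and $\phi>0$ is smooth, small, and decays sufficiently fast at the boundary. The new interior meets $\sigma'\in\cS$ only if $u=(\sigma'(t')-\sigma(t))/\phi(t)$ for some $t,t'$. For $i+\dim\sigma'<2n$ these $u$ form a null set, and $\cS$ is countable.
\end{proof}

Enlarging $\cS$ replaces $\sC_\bullet(W)$ by a homotopy equivalent subcomplex. We therefore omit $\cS$ from the notation and enlarge it when needed. We compute $\HH^i(\Gamma,M)$ with $\Hom_\Gamma(\sC_\bullet(\Xb),M)$, and we define $\HH^i_c(\Gamma,M)$ with the subcomplex of cochains that vanish on $\sC_\bullet(\partial\Xb)$. A class comes from $\HH^i_c(\Gamma,M)$ if and only if it vanishes on the stabilizer of every cusp.

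Let $\sigma'\in\cS$ be a $j$-simplex and $\sigma$ a $(2n-j)$-simplex in general position to $\cS$. Each misses the boundary of the other, so the intersection number $\sigma\cdot\sigma'\in\Z$ is defined; see \cite[Chapters VII and VIII]{Do}. A transversal crossing counts $+1$ if a frame of $\sigma$ followed by a frame of $\sigma'$ is positive. Intersection numbers are $G$-invariant and vanish for disjoint simplices. They satisfy
\begin{equation}\label{eq:int}
\sigma'\cdot\sigma=(-1)^{j}\,\sigma\cdot\sigma',\qquad \partial a\cdot b=\pm\, a\cdot\partial b\quad\text{if }\dim a+\dim b=2n+1,
\end{equation}
where the last sign depends only on the dimensions. By properness,
\begin{equation}\label{eq:proper}
\{\gamma\in\Gamma:\sigma\cdot\gamma\sigma'\ne0\}\ \text{ meets each coset }\gamma_0\Gamma_v\text{ in a finite set.}
\end{equation}

\subsection{Duality for divisors}
Let $S$ be a $\Gamma$-set with an equivariant map to $\cV$, with fibres $S_v$. Put $\Z[S]^\dagger=\prod_v\Z[S_v]$. For $\rho\colon\Hp\to\cV$ this is the group of locally finite divisors. By \eqref{eq:proper}, the formula
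\begin{equation}\label{eq:thetadiv}
\Theta(\sigma'\otimes s)(\sigma)=\sum_{\gamma\in\Gamma}(\sigma\cdot\gamma\sigma')\,\gamma s\qquad(\sigma'\in\cS,\ s\in S)
\end{equation}
defines an equivariant cochain with values in $\Z[S]^\dagger$ that vanishes on $\partial\Xb$. By repeatedly adding fillings, any countable set of chains in $\sC_\bullet(X)$ can be placed in a countable $G$-stable subcomplex $\mathscr Q_\bullet$ that resolves $\Z$. Taking cochains in general position to $\mathscr Q_\bullet$ and using \eqref{eq:int}, we obtain homomorphisms
\[
\Theta\colon\HH_j(\Gamma,\Z[S])\too\HH^{2n-j}_c(\Gamma,\Z[S]^\dagger).
\]
They do not depend on $\mathscr Q_\bullet$, since any two choices lie in a third. The class $\Theta((\omega))$ is represented by $\sigma\mapsto\sum_{w\in\Gamma\omega}(\sigma\cdot\Delta_w)\,w$. For $F=\Q$ this is the class $\mathcal D_\omega$ of \cite{DV1,Sp}, up to the sign convention for intersections. Note also that restriction of cochains to a subgroup of finite index corresponds under $\Theta$ to the transfer of chains.

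The following lemma is essentially contained in \cite{Ge}.
\begin{lemma}\label{lem:dual}
\begin{enumerate}
\item If $\Gamma$ is torsion-free, then $\Theta$ is an isomorphism for all $S$ and $j$.
\item For every $\Gamma$ and every $\Gamma$-stable $S\subset\Hp$, we have $\HH^i(\Gamma,\Z[S]^\dagger)=0$ for $i<n$. The map $\Theta\colon\RM(\Gamma)\to\HH^n(\Gamma,\Z[\Hp]^\dagger)$ is injective.
\end{enumerate}
\end{lemma}
\begin{proof}
The modules $\Z[S]$ and $\Z[S]^\dagger$ are the sums over $v\in\Gamma\backslash\cV$ of the modules induced, respectively coinduced, from the $\Gamma_v$-modules $\Z[S_v]$. Let $\Gamma$ be torsion-free. Under Shapiro's lemma, $\Theta$ sends a cycle on the compact oriented manifold $\Gamma_v\backslash\Xb$, with coefficients in $\Z[S_v]$, to the relative cocycle given by intersecting with it. This is Poincar\'e--Lefschetz duality, which proves (1).

For $S\subset\Hp$, the other form of this duality gives
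\[
\HH^i(\Gamma,\Z[S]^\dagger)=\bigoplus_{x\in\Gamma\backslash S}\HH_{2n-i}(\Gamma_x\backslash\Xb,\Gamma_x\backslash\partial\Xb).
\]
The space $\Gamma_x\backslash\Xb$ is homotopy equivalent to a torus of dimension at most $n$. The components of $\Gamma_x\backslash\partial\Xb$ are contractible, because $\Gamma_x$ acts freely on the cusps. So the relative homology vanishes in degrees greater than $n$, and in degree $n$ it contains the absolute homology. This proves (2) for torsion-free groups. In general, apply the Hochschild--Serre spectral sequence to a torsion-free normal subgroup of finite index, and use that the transfer is injective on the free group $\RM(\Gamma)$.
\end{proof}

\begin{definition}
A \emph{rigid meromorphic cocycle}, respectively a \emph{theta cocycle}, is a class $J$ in $\HH^n(\Gamma,\Mx)$, respectively in $\HH^n(\Gamma,\Mb)$, whose image in $\HH^n(\Gamma,\Z[\Hp]^\dagger)$ equals $\Theta(D)$ for some $D\in\RM(\Gamma)$. We call $D$ the \emph{divisor} of $J$. We call $J$ \emph{parabolic} if its image $\overline J\in\HH^n(\Gamma,\Mb)$ comes from $\HH^n_c(\Gamma,\Mb)$.
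\end{definition}

\section{Theta products}\label{sec:theta}
\subsection{Construction}
\begin{lemma}\label{lem:conv}
Let $U\subset\Hp$ be an affinoid, let $d_i\in\Div^0(U)$, and let $g_i\in\PGL_2(k)$ tend to infinity. Normalize almost all of the functions $[g_id_i]$ to be $1$ at a fixed point $z_0$. Then they tend to $1$ uniformly on affinoids. Hence $\prod_i[g_id_i]$ converges, in any order, to an element of $\Mb$ with divisor $\sum_ig_id_i$.
\end{lemma}
\begin{proof}
Enlarge $U$ so that it is stable under $\mathrm{GL}_2(\mathcal O_k)$ and contains $z_0$ and a given affinoid. Choose $c$ with $c^{-1}\le|u|\le c$ on $U$. We have to bound $|(g_id;(z)-(z'))-1|$ uniformly in $d\in\Div^0(U)$ and $z,z'\in U$. By the Cartan decomposition, we may assume that $g_i$ is multiplication by $\pi^r$, where $\pi$ is a uniformizer and $r\to\infty$. For $d=\sum m_u(u)$, the cross-ratio equals
\[
\prod_u\Big(\frac{1-\pi^ru/z}{1-\pi^ru/z'}\Big)^{m_u}.
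\]
For large $r$ this lies within $c^2|\pi|^r$ of $1$.
\end{proof}

By \eqref{eq:proper} and the lemma, we may define for $\sigma'\in\cS$ and $d\in\Div^0(\Hp)$ the cochain
\begin{equation}\label{eq:theta}
\Theta(\sigma'\otimes d)(\sigma)=\prod_{\gamma\in\Gamma}[\gamma d]^{\,\sigma\cdot\gamma\sigma'}\in\Mb .
\end{equation}
Its divisor is given by \eqref{eq:thetadiv}. As before, we obtain homomorphisms
\begin{equation}\label{eq:thetamap}
\Theta\colon\HH_j(\Gamma,\Div^0(\Hp))\too\HH_c^{2n-j}(\Gamma,\Mb).
\end{equation}

\subsection{The torsion-free case}
\begin{theorem}\label{thm:dual}
If $\Gamma$ is torsion-free, then \eqref{eq:thetamap} is an isomorphism for all $j\in\Z$.
\end{theorem}
\begin{proof}
For $d\in\Div^0(\Hp)$, there is a unique finite $1$-chain $s(d)$ on the tree with $\partial s(d)=\rho(d)$. This gives an exact sequence
\begin{equation}\label{eq:seq1}
0\too\Div^0(\Hp)\xrightarrow{(\mathrm{id},s)}\Z[\Hp]\oplus\Z[\cE]\xrightarrow{\rho-\partial}\Z[\cV]\too0 .
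\end{equation}
The coefficient of an edge $\epsilon$ in $s(d)$ is the degree of $d$ on the closed disc that corresponds to the half-tree at the odd end of $\epsilon$. Choose a coordinate $t$ in which this disc is $\{|t|\le1\}$. For $f\in\Mx$ we have $|f|=c\,|t|^m$ when $|t|$ is slightly greater than $1$. Let $s(f)\in\Z[\cE]^\dagger$ have coefficient $m$ at $\epsilon$.

Then $s([d])=s(d)$. On a given affinoid, any $f\in\Mx$ is a rational function with divisor in $\Div^0(\Hp)$ times a function $g$ with $|g-1|<1$. Hence $\partial s(f)=\rho(\dv f)$ for all $f$. The two theorems quoted from \cite{FvdP} now give an exact sequence
\begin{equation}\label{eq:seq2}
0\too\Mb\xrightarrow{(\dv,s)}\Z[\Hp]^\dagger\oplus\Z[\cE]^\dagger\xrightarrow{\rho-\partial}\Z[\cV]^\dagger\too0 .
\end{equation}
Both $\dv$ and $s$ commute with the products of Lemma \ref{lem:conv}. So \eqref{eq:thetadiv} and \eqref{eq:theta} map the short exact sequence of chain complexes attached to \eqref{eq:seq1} to the short exact sequence of cochain complexes attached to \eqref{eq:seq2}. The theorem follows from Lemma \ref{lem:dual}(1) and the five lemma.
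\end{proof}

\subsection{Groups with torsion}
\begin{lemma}\label{lem:cone}
Let $x$ be elliptic and $o\in\HH_n(\Gamma_x,\Z)$. Then $\Theta$ annihilates $o\otimes x$ and $o\otimes((x)-(\bar x))$.
\end{lemma}
\begin{proof}
Represent $o$ by a chain $c$ in $X$ with $\partial c=(1-\gamma)c'$, where $\gamma$ generates $\Gamma_x$. Taking geodesic cones with vertex $P_x$ commutes with $\gamma$, so $\partial(P_x*c)=c-(1-\gamma)(P_x*c')$. Add these cones to $\cS$. For a divisor $d$ fixed by $\gamma$, the cocycle $\Theta(c\otimes d)$ is then, up to sign, the coboundary of $\Theta((P_x*c)\otimes d)$.
\end{proof}

\begin{lemma}\label{lem:tsen}
For every finite subgroup $\mu\subset\Gamma$ and every $i>0$, we have $\HH^i(\mu,\Mx)=0$.
\end{lemma}
\begin{proof}
The group $\mu$ is cyclic, say of order $m>1$. It acts faithfully on the field of meromorphic functions, so $\HH^1(\mu,\Mx)=0$ by Hilbert's Theorem 90. It remains to show that the Herbrand quotient $h(\Mx)$ equals $1$.

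Let $N$ be the group of all $\Z$-valued measures on $\PP^1(k)$. The group $\mu$ fixes two points of $\PP^1(\C_p)$ and acts freely elsewhere. These two points, viewed as divisors or as Dirac measures, span a copy of $\Z^2$ in $\Z[\Hp]^\dagger\oplus N$ with coinduced quotient. Thus $h(\Z[\Hp]^\dagger)\,h(N)=m^2$. Moreover $h(\Ax/\C_p^\times)=h(N)/m$ and $h(\C_p^\times)=1/m$. Multiplying gives $h(\Mx)=1$.
\end{proof}

\begin{proposition}\label{prop:onto}
Let $\Gamma$ be arbitrary, and let $J$ be a parabolic rigid meromorphic cocycle. Then $\overline J=\Theta(z)$ in $\HH^n(\Gamma,\Mb)$ for some $z\in\HH_n(\Gamma,\Div^0(\Hp))$.
\end{proposition}
\begin{proof}
Let $\Gamma'\subset\Gamma$ be a torsion-free normal subgroup with finite quotient $Q$. Consider the complexes of $Q$-modules
\[
A^\bullet=\mathscr Q_{2n-\bullet}\otimes_{\Gamma'}\Div^0(\Hp),\qquad C^\bullet=\Hom_{\Gamma'}(\sC_\bullet(\Xb)/\sC_\bullet(\partial\Xb),\Mb).
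\]
Let $\widetilde C^\bullet\subset\Hom_{\Gamma'}(\sC_\bullet(\Xb),\Mx)$ be the preimage of $C^\bullet$. All terms of the three complexes are induced $Q$-modules, because $\Gamma$ permutes the simplices freely. By Theorem \ref{thm:dual} for $\Gamma'$, the map $\Theta\colon A^\bullet\to C^\bullet$ is a quasi-isomorphism, once the signs of the differentials are adjusted. The norm identifies the coinvariants of $A^\bullet$ with its invariants, and the map induced on $Q$-invariants is the map $\Theta$ for $\Gamma$. Since $J$ is parabolic, it comes from $\HH^n((\widetilde C^\bullet)^Q)$.

Let $\Gamma'\subset\Gamma''\subset\Gamma$. The group $\Gamma''$ acts with finite stabilizers on a finite-dimensional contractible complex \cite[VIII.11]{Br}. The spectral sequence of this action and Lemma \ref{lem:tsen} show that $\HH^i(\Gamma'',\Mx)=0$ for large $i$. The stabilizers of the cusps are torsion-free, so they have finite cohomological dimension. Hence, for every subgroup $Q'\subset Q$, the complex $(\widetilde C^\bullet)^{Q'}$ is exact in large degrees.

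It follows that, for large $N>n$, the $N$-cocycles of $\widetilde C^\bullet$ form a cohomologically trivial $Q$-module. So the truncation $\tau_{\le N}\widetilde C^\bullet$ is a bounded complex of cohomologically trivial modules. Such modules have finite projective dimension \cite[VI.8]{Br}. Thus there is a quasi-isomorphism $P^\bullet\to\tau_{\le N}\widetilde C^\bullet$ from a bounded complex of projective $\Z[Q]$-modules. Its cone is a bounded exact complex of cohomologically trivial modules, so it remains a quasi-isomorphism on $Q$-invariants. Therefore $J$ comes from $\HH^n((P^\bullet)^Q)$.

By projectivity, the map $P^\bullet\to C^\bullet$ factors up to homotopy through $\Theta\colon A^\bullet\to C^\bullet$. Taking $Q$-invariants proves the proposition.
\end{proof}

\section{Evaluations and symmetry}\label{sec:eval}
\subsection{One-sided values}
Write $\Hp\setminus\HRM=Y^+\sqcup Y^-$ with non-empty $G$-stable sets $Y^\pm$, such that $x$ and $\bar x$ lie in different parts for each elliptic point $x$. This is possible because $\bar x\notin Gx$. Put $S^\pm=\HRM\cup Y^\pm$.

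For an RM point $x$, let $W_x^+\subset X$ be the product of the open half-planes to the left of its axes, and let $W^-_x$ be the product of those to the right. For $x\in Y^\pm$, put $W^\pm_x=X$ and $W_x^\mp=\emptyset$. In all cases
\begin{equation}\label{eq:disjoint}
W_x^+\cap W_x^-=\emptyset\qquad\text{and}\qquad gW_x^\pm=W^\pm_{gx}\quad(g\in G).
\end{equation}
Define complexes of $G$-modules by
\[
\sK^\pm_\bullet=\bigoplus_{x\in S^\pm}\sC_\bullet(W^\pm_x)\otimes x,\qquad \sL^\pm_\bullet=\ker\big(\deg\colon\sK_\bullet^\pm\to\sC_\bullet(X)\big).
\]
The degree map is surjective, since $Y^\pm\neq\emptyset$. By Lemma \ref{lem:position}, these complexes are projective resolutions of $\Z[S^\pm]$ and $\Div^0(S^\pm)$, respectively. The complex $\sL^\pm_\bullet$ is spanned by the elements $\sigma\otimes d$ such that $d$ has degree zero and $\sigma$ lies in $W^\pm_x$ for all $x$ in the support of $d$. By a \emph{cycle} in either complex we mean a cycle modulo $\Gamma$. Put
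\[
Z^\pm=\HH_n(\Gamma,\Div^0(S^\pm)).
\]

Consider a rigid meromorphic cocycle or theta cocycle with divisor $D$. A representative $J$ is called \emph{$\pm$-adapted} if there is a cycle $y\in\sK_n^\mp$, supported on RM points and representing $D$, such that the cochain $\dv J-\Theta(y)$ is supported on $Y^\mp$. Such representatives exist, even with $\dv J=\Theta(y)$, because the divisor map is surjective on cochains.

If $J$ is $\pm$-adapted and $\sigma\otimes x\in\sK^\pm_n$, then $J(\sigma)$ is a unit at $x$ by \eqref{eq:disjoint}. So evaluation defines an invariant $\C_p^\times$-valued cocycle on $\sK^\pm_\bullet$, or on $\sL^\pm_\bullet$ in the case of a theta cocycle. We obtain a homomorphism
\[
J[\,\cdot\,]_\pm\colon\HH_n(\Gamma,\Z[S^\pm])\too\C_p^\times,\qquad\text{respectively}\qquad J[\,\cdot\,]_\pm\colon Z^\pm\too\C_p^\times .
\]

\begin{lemma}
These homomorphisms do not depend on the adapted representative.
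\end{lemma}
\begin{proof}
Let $J$ and $J'=J\cdot\delta h$ be adapted, with cycles $y$ and $y'$. Write $y'-y=\partial b$ modulo $\Gamma$, with $b\in\sK_{n+1}^\mp$ supported on RM points. For a suitable sign $\eta$, the part of $\dv h-\eta\,\Theta(b)$ on $S^\pm$ is an $(n-1)$-cocycle. It is a coboundary by Lemma \ref{lem:dual}(2), so it vanishes after we change $h$ by a coboundary. Then $h$ can also be evaluated on $\sK^\pm_\bullet$, respectively $\sL^\pm_\bullet$. The two evaluation cocycles therefore differ by a coboundary.
\end{proof}

We write $J[\tau]_\pm$ for the value on $(\tau)$. Suppose that $x$ does not occur in the divisor of a rigid meromorphic cocycle $J$. Then there are adapted representatives whose divisor avoids $\Gamma x$. Hence the value on $o\otimes x$, for $o\in\HH_n(\Gamma_x,\Z)$, is the usual one: restrict to $\Gamma_x$, evaluate at $x$, and pair with $o$. By Lemma \ref{lem:dual}(2), any representative whose divisor avoids $\Gamma x$ may be used for this. In this situation we drop the sign from the notation.

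If $z\in Z^\pm$ has image $z^\flat\in\HH_n(\Gamma,\Z[S^\pm])$, then by construction
\begin{equation}\label{eq:flat}
\overline J[z]_\pm=J[z^\flat]_\pm .
\end{equation}
By \eqref{eq:shapiro} and Lemma \ref{lem:cone}, the class $\Theta(z)$ is a parabolic theta cocycle whose divisor is the RM part of $z^\flat$. If $z$ is a cycle in $\sL_n^\mp$, then the cocycle $\Theta(z)$ is $\pm$-adapted.

\subsection{The symmetry theorem}
A \emph{Hecke operator} is an integral combination of double cosets $\Gamma g\Gamma$ with $g\in G$. The double coset $T=\Gamma g\Gamma=\bigsqcup_i\Gamma\alpha_i$ acts on chains modulo $\Gamma$ by $z\mapsto\sum_i\alpha_iz$. Its adjoint is $T^*=\Gamma g^{-1}\Gamma$.

\begin{theorem}\label{thm:sym}
For all $z_1\in Z^-$, $z_2\in Z^+$ and all Hecke operators $T$, we have
\[
\Theta(Tz_1)[z_2]_+=\Theta(T^*z_2)[z_1]_-^{\,(-1)^n}.
\]
\end{theorem}
\begin{proof}
We may assume that $T=\Gamma g\Gamma$. Represent $z_1$ by a cycle $\sum_i\sigma_i\otimes d_i$ in $\sL^-_n$. By Lemma \ref{lem:position}, we can represent $z_2$ by a cycle $\sum_j\sigma_j'\otimes d_j'$ in $\sL_n^+$ that is in general position to the family generated by the $\sigma_i$. Then the $\sigma_i$ are also in general position to the family generated by the $\sigma'_j$.

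The cocycles $\Theta(Tz_1)$ and $\Theta(T^*z_2)$ are $+$-adapted and $-$-adapted, respectively. If $\sigma_j'\cdot\gamma\sigma_i\ne0$, then $\gamma d_i$ and $d'_j$ are disjoint by \eqref{eq:disjoint}. So we may evaluate \eqref{eq:theta} factor by factor:
\begin{align*}
\Theta(Tz_1)[z_2]_+&=\prod_{i,j}\ \prod_{\gamma\in\Gamma g\Gamma}(\gamma d_i;d_j')^{\,\sigma_j'\cdot\gamma\sigma_i},\\
\Theta(T^*z_2)[z_1]_-&=\prod_{i,j}\ \prod_{\gamma\in\Gamma g\Gamma}(\gamma^{-1}d'_j;d_i)^{\,\sigma_i\cdot\gamma^{-1}\sigma'_j}.
\end{align*}
Both products converge in any order. Corresponding cross-ratios are equal, and corresponding exponents differ by the factor $(-1)^n$ by \eqref{eq:int}.
\end{proof}

\section{The reciprocity law}\label{sec:weil}
If $n=1$, we view a cocycle $J$ as a crossed homomorphism by letting $J(\gamma)$ be its value on a path from a base point $P$ to $\gamma P$. For an elliptic point $x$, the number $\zeta_x$ of the introduction is a primitive root of unity of order $|\Gamma_x|$. We have $\gamma_{\bar x}=\gamma_x$ and $\zeta_{\bar x}=\zeta_x^{-1}$. The exponent $\nu_x(J)$ is defined by $J[\gamma_x\otimes x]=\zeta_x^{\nu_x(J)}$.

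\begin{theorem}\label{thm:weil}
Let $J_1,J_2$ be parabolic rigid meromorphic cocycles with arbitrary divisors $D_1,D_2$. Define $\zeta\in\C_p^\times$ by
\[
J_1[D_2]_+=\zeta\cdot J_2[D_1]_-^{\,(-1)^n}.
\]
\begin{enumerate}
\item If $n$ is even, or if there are no elliptic points, then $\zeta=1$.
\item If $m$ is divisible by $|\Gamma_x|$ for all elliptic points $x$, then $\zeta^m=1$.
\item If $n=1$, then $\zeta=\prod_x\zeta_x^{\,\nu_x(J_1)\nu_x(J_2)}$, where $x$ runs over all elliptic points modulo $\Gamma$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Proposition \ref{prop:onto} we have $\overline J_i=\Theta(z_i)$. By Lemma \ref{lem:cone} and \eqref{eq:shapiro}, we may change the $z_i$ by classes $o\otimes((x)-(\bar x))$ so that $z_1$ has no component on $Y^+$ and $z_2$ has none on $Y^-$. Since $\Div^0(\Hp)/\Div^0(S^\pm)=\Z[Y^\mp]$, we may then take $z_1\in Z^-$ and $z_2\in Z^+$. We have
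\[
z_1^\flat=D_1+\sum_xo_{1,x}\otimes\bar x,\qquad z_2^\flat=D_2+\sum_xo_{2,x}\otimes x,\qquad o_{i,x}\in\HH_n(\Gamma_x,\Z),
\]
where $x$ runs over the elliptic points in $Y^+$ modulo $\Gamma$. Theorem \ref{thm:sym} with $T=1$ and \eqref{eq:flat} give
\begin{equation}\label{eq:general}
\zeta=\prod_xJ_1[o_{2,x}\otimes x]^{-1}\cdot J_2[o_{1,x}\otimes\bar x]^{(-1)^n}.
\end{equation}
The group $\HH_n(\Gamma_x,\Z)$ is killed by $|\Gamma_x|$, and it vanishes for even $n$. This proves (1) and (2).

Let $n=1$. Fix $x$, put $\gamma=\gamma_x$, and write $o_{i,x}=\gamma^{b_i}$. We claim that
\begin{equation}\label{eq:b}
b_i\equiv-\nu_x(J_i)-\nu_{\bar x}(J_i)\pmod{|\Gamma_x|}.
\end{equation}
Represent $z_1$ by a cycle in $\sL_1^-$ that avoids $GP_x$, and represent $J_1$ by a cocycle that lifts the cocycle $\Theta(z_1)$. The part of $z_1$ on $\Gamma\bar x$ is of the form $c\otimes\bar x$, where $c$ is a cycle modulo $\Gamma_x$. The winding number of $C=\sum_{g\in\Gamma_x}gc$ around $P_x$ is congruent to $b_1$, and we may take it to be $b_1$.

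Choose the base point $P$ outside a disc around $P_x$ that contains $C$. Formula \eqref{eq:theta} also applies to a path from $P_x$ to $P$ in general position. Let $f\in\Mx$ lift the value of $\Theta(z_1)$ on this path. The path has intersection number $b_1$ with $C$. Thus $f$ has order $b_1$ at $\bar x$, and it has order $0$ at $x$. Since $\gamma P_x=P_x$, there is a constant $\kappa$ with
\[
J_1(\gamma)=\kappa\cdot\gamma f/f .
\]
This function takes the value $\kappa$ at $x$ and the value $\kappa\,\zeta_{\bar x}^{-b_1}$ at $\bar x$.

The first value is $J_1[\gamma\otimes x]$, and the second is $J_1[\gamma\otimes\bar x]$. To justify the latter, remove $\Gamma\bar x$ from the divisor of $J_1$ by a coboundary $\delta h$, where $h$ has divisor $\pm\Theta((P_x*c)\otimes\bar x)$ as in Lemma \ref{lem:cone}. By the choice of $P$, the function $h(P)$ is a unit at $\bar x$, so $\delta h$ does not change the value. We conclude that
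\[
\zeta_x^{-\nu_{\bar x}(J_1)}=\zeta_x^{\nu_x(J_1)}\,\zeta_x^{b_1}.
\]
This is \eqref{eq:b} for $i=1$. The case $i=2$ follows by interchanging $x$ and $\bar x$.

Write $\nu_i=\nu_x(J_i)$ and $\bar\nu_i=\nu_{\bar x}(J_i)$. The factor of $x$ in \eqref{eq:general} is $\zeta_x$ raised to the power
\[
-\nu_1b_2+\bar\nu_2b_1=\nu_1(\nu_2+\bar\nu_2)-\bar\nu_2(\nu_1+\bar\nu_1)=\nu_1\nu_2-\bar\nu_1\bar\nu_2 .
\]
It therefore equals $\zeta_x^{\nu_1\nu_2}\zeta_{\bar x}^{\bar\nu_1\bar\nu_2}$, which proves (3).
\end{proof}

\section{Lifting obstructions and Hecke operators}\label{sec:hecke}
The degree map gives a Hecke equivariant exact sequence
\begin{equation}\label{eq:deg}
\HH_{n+1}(\Gamma,\Z)\xrightarrow{\ \iota\ }\HH_n(\Gamma,\Div^0(\HRM))\too\RM(\Gamma)\xrightarrow{\deg}\HH_n(\Gamma,\Z).
\end{equation}
Its second term maps to both $Z^+$ and $Z^-$.

\begin{lemma}\label{lem:degree}
The image of $\deg$ is torsion.
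\end{lemma}
\begin{proof}
Let $h\in\HH^n(\Gamma,\R)$. We must show that $h$ vanishes on every class $c_\tau$. Let $\Lambda\subset\Gamma$ be a torsion-free arithmetic subgroup.

We first show that $h|_\Lambda$ is represented by a compactly supported form. Only the case $B=\mathrm M_2(F)$ needs an argument. The stabilizer $\Gamma_r$ of a cusp is an extension of a group $E$ of totally positive $\mathfrak p$-units, of rank $n$, by a group $U$ of translations with $U\otimes\Q=F$. The group $E$ acts on $\HH^j(U,\R)$ through the characters $u\mapsto\prod_{i\in I}u_i^{-1}$, where $I$ is a set of $j$ real places. These are non-trivial for $j>0$, since $\log E$ spans $\R^n$. Hence $\HH^n(\Gamma_r,\R)=\HH^n(E,\R)$. The image of $\Lambda\cap\Gamma_r$ in $E$ has rank $n-1$. So $h$ vanishes on the boundary of $\Lambda\backslash\Xb$, as required.

The closed square-integrable forms on $\Lambda\backslash X$ in the class $h$ thus form a non-empty affine space. It is closed in $L^2$, because it is defined by the pairings with closed compactly supported forms. Its unique element $\eta$ of least norm is closed and coclosed, hence smooth. By uniqueness, $\eta$ does not change when $\Lambda$ is replaced by a normal subgroup of finite index. So, as a form on $X$, it is independent of $\Lambda$. Conjugation by $\Gamma$ preserves $h$, and therefore $\eta$ is $\Gamma$-invariant.

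By density, $\eta$ is invariant under $\PSL_2(\R)^n$. It is thus a polynomial in the area forms of the factors of $X$. These forms vanish on $\Delta_\tau$.
\end{proof}

\begin{lemma}\label{lem:obstruction}
A theta cocycle $\theta$ lifts to a rigid meromorphic cocycle if and only if $\theta[\iota(b)]_+=1$ for all $b\in\HH_{n+1}(\Gamma,\Z)$.
\end{lemma}
\begin{proof}
Lift a $+$-adapted representative to an $\Mx$-valued cochain $\tilde\theta$. The obstruction is the class of $\delta\tilde\theta$ in $\HH^{n+1}(\Gamma,\C_p^\times)=\Hom(\HH_{n+1}(\Gamma,\Z),\C_p^\times)$. Represent $b$ by a chain and choose $\xi\in Y^+$. Then $\iota(b)$ is represented by $\partial b\otimes\xi$. Hence $\theta[\iota(b)]_+=\tilde\theta(\partial b)(\xi)=\delta\tilde\theta(b)$.
\end{proof}

Let $e$ be the exponent of the torsion subgroup of $\HH_n(\Gamma,\Z)$. By Lemma \ref{lem:degree}, we can choose for each RM point $\omega$ a class $z_\omega\in\HH_n(\Gamma,\Div^0(\HRM))$ that maps to $e\,(\omega)$.

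\begin{theorem}\label{thm:hecke}
Suppose that $T$ and $T^*$ annihilate $\HH_{n+1}(\Gamma,\Z)$. Then $\Theta(Tz_\omega)$ is independent of $z_\omega$ and lifts to a parabolic rigid meromorphic cocycle. Let $J^T_\omega$ be the $e$-th power of a lift. It has divisor $e^2T(\omega)$, its RM values do not depend on the lift, and
\[
J^T_\omega[\tau]_+=J_\tau^{T^*}[\omega]_-^{\,(-1)^n}\qquad\text{for all }\tau,\omega\in\HRM .
\]
\end{theorem}
\begin{proof}
By \eqref{eq:deg}, the class $z_\omega$ is unique up to the image of $\iota$, and $T$ kills this image. Theorem \ref{thm:sym} gives
\[
\Theta(Tz_\omega)[\iota(b)]_+=\Theta(\iota(T^*b))[z_\omega]_-^{\,(-1)^n}=1 .
\]
So a lift exists by Lemma \ref{lem:obstruction}. The same applies to $T^*$. By \eqref{eq:flat} we have $J_\omega^T[\tau]_\pm=\Theta(Tz_\omega)[z_\tau]_\pm$, which does not involve the lift. The asserted identity is now Theorem \ref{thm:sym}.
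\end{proof}

\begin{remark}\label{rem:sprehe}
In the setting of \cite{Sp}, Hecke operators are self-adjoint and the ideal $\mathcal I_p$ annihilates $\HH^2(\Gamma,\Z)$. So for $T\in\mathcal I_p$, Theorem \ref{thm:hecke} applies to $NT$ for some $N\geq1$. With matching sign conventions, $J_\omega^{NT}$ and $(\mathcal J^T_\omega)^{Ne^2}$ have the same divisor. They therefore differ by an analytic cocycle, whose value at $\tau$ lies in $E_\tau$ by \cite[Section 6.1]{Sp}. Since $E_\tau E_\omega$ is closed under taking roots, \eqref{eq:sprehe} follows.
\end{remark}

\section{The Darmon--Vonk case}\label{sec:DV}
\subsection{Antisymmetry without Hecke operators}
Let $\Gamma=\PSL_2(\Z[1/p])$. The group $\HH_c^1(\Gamma,M)$ is the group of $\Gamma$-invariant $M$-valued modular symbols: one evaluates a cocycle on paths between boundary components. For an RM point $\tau$, let $\gamma_\tau$ be the generator of $\Gamma_\tau$ that corresponds to $c_\tau$. Its derivative at $\tau$ is $\varepsilon_\tau^{-2}$, where $\varepsilon_\tau$ is the unit attached to $\tau$.

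For an RM point $\omega$, cusps $r,s$ and a vertex $v$, consider the finite divisor
\[
d_{\omega,v}\{r,s\}=\sum_{w\in\Gamma\omega,\ \rho(w)=v}\big((r,s)\cdot\Delta_w\big)\,w ,
\]
where $(r,s)$ is the geodesic from $r$ to $s$. Its degree is a $\Z$-valued modular symbol for $\Gamma_v$, which is a conjugate of $\PSL_2(\Z)$. Such a symbol is zero, since $\PSL_2(\Z)$ permutes the oriented unimodular paths transitively. By Lemma \ref{lem:conv},
\[
J_\omega\{r,s\}=\prod_{v\in\cV}\big[d_{\omega,v}\{r,s\}\big]\in\Mb
\]
is a $\Gamma$-invariant modular symbol, and its divisor is $(\omega)$. This is the product of \cite{DV1,DV2}. If $p$ ramifies in $\Q(\omega)$, the grouping by $\rho$ is part of the definition.

Let $\tau$ be an RM point and $r$ a cusp, and put $\Lambda_\tau=\Gamma_{\rho(\tau)}\simeq\Z/2*\Z/3$. Since $\HH^2(\Lambda_\tau,\C_p^\times)=0$, the cocycle $\gamma\mapsto J_\omega\{r,\gamma r\}$ lifts over $\Lambda_\tau$ to an $\Mx$-valued cocycle $\tilde J$. The lift is unique up to a character with values in $\mu_6$. The cusps $r$ and $\gamma_\tau r$ lie on the same side of $\Delta_\tau$, so $\tilde J(\gamma_\tau)$ is a unit at $\tau$. We put
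\[
J_p^\pm(\tau,\omega)=\tilde J(\gamma_\tau)(\tau)\in\C_p^\times/\mu_6,
\]
where $r$ lies to the left of $\Delta_\tau$ for the sign $+$ and to the right for the sign $-$.

Replacing $r$ by $s$ multiplies this value by $(\gamma_\tau f/f)(\tau)=\varepsilon_\tau^{2\,\mathrm{ord}_\tau f}$, where $f$ lifts $J_\omega\{r,s\}$. So the definition depends only on the side of $r$. If $\tau\notin\Gamma\omega$, both signs give the same value $J_p(\tau,\omega)$. On the diagonal we have
\begin{equation}\label{eq:jump}
J_p^-(\tau,\tau)=\varepsilon_\tau^2\cdot J^+_p(\tau,\tau).
\end{equation}

\begin{theorem}\label{thm:ihara}
Put $m=6$ if $p$ is odd and $m=12$ if $p=2$. For all RM points $\tau$ and $\omega$, we have
\[
\big(J_p^+(\tau,\omega)\cdot J_p^-(\omega,\tau)\big)^m=1 .
\]
In particular, $J_p^\pm(\tau,\tau)=\varepsilon_\tau^{\mp1}$ modulo $\mu_{2m}$.
\end{theorem}
\begin{proof}
Let $\Gamma'$ be the principal congruence subgroup of level $2$ if $p$ is odd, and of level $3$ if $p=2$. It is torsion-free of index $m$, and $\Gamma=\Gamma'\Gamma_v$ for every vertex $v$. Hence $\Lambda'_\omega=\Lambda_\omega\cap\Gamma'$ is a free group of index $m$ in $\Lambda_\omega$.

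Consider the transfer of $c_\omega\otimes\omega$ from $\Lambda_\omega$ to $\Lambda_\omega'$. Its degree is zero, because $\HH_1(\Lambda_\omega,\Z)$ is finite and $\HH_1(\Lambda_\omega',\Z)$ is torsion-free. So it lifts to a class
\[
z'_\omega\in\HH_1(\Lambda'_\omega,\Div^0(\HRM)).
\]
Form the theta product $\Theta(z'_\omega)\{r,s\}$ for the group $\Gamma'$, and group its factors by the cosets $\gamma\Lambda'_\omega$. Each coset contributes a rational function. Its divisor depends only on the image of $z'_\omega$ in $\HH_1(\Lambda'_\omega,\Z[\Hp])$, so it equals
\[
\sum_{\lambda\in\gamma\Lambda_\omega}\big((r,s)\cdot\lambda c_\omega\big)\,\lambda\omega=d_{\omega,\gamma\rho(\omega)}\{r,s\}.
\]
Since $\Gamma'/\Lambda'_\omega=\Gamma/\Lambda_\omega$, it follows that $\Theta(z'_\omega)$ is the restriction of $J_\omega$ to $\Gamma'$.

Next we show that
\begin{equation}\label{eq:power}
\Theta(z_\omega')[z'_\tau]_\pm=J^\pm_p(\tau,\omega)^m .
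\end{equation}
Represent $J_\omega\in\HH^1_c(\Gamma,\Mb)$ by a cocycle $\theta$ that is trivial on $\partial\Xb$ and has divisor $\Theta(y)$, where the cycle $y\in\sK_1^\mp$ is supported on $\Gamma\omega$ and represents $(\omega)$. Then $\theta$ is $\pm$-adapted for both $\Gamma$ and $\Gamma'$. Lift it to a $\Lambda_\tau$-equivariant cocycle $\tilde\theta$ with values in $\Mx$. The image of $z'_\tau$ in $\HH_1(\Lambda_\tau,\Z[S^\pm])$ is $m\,c_\tau\otimes\tau$. So the left side of \eqref{eq:power} is the $m$-th power of $\tilde\theta(\gamma_\tau)(\tau)$, computed with a base point in $W_\tau^\pm$.

Now move the base point to the boundary component of a cusp on the same side of $\Delta_\tau$, along a path that avoids $W^\mp_\tau$. The value of $\tilde\theta$ on this path is a unit at $\tau$, so $\tilde\theta(\gamma_\tau)(\tau)$ does not change. With the new base point it represents $J_p^\pm(\tau,\omega)$. This proves \eqref{eq:power}.

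The first assertion now follows from Theorem \ref{thm:sym} for $\Gamma'$, applied to $z'_\omega$ and $z'_\tau$. The second follows from the first and \eqref{eq:jump}.
\end{proof}

\subsection{Sharpness of the reciprocity law}
We finish by showing that neither the elliptic factor nor the assumption of parabolicity can be removed from Theorem \ref{thm:weil}.

\begin{example}\label{ex:elliptic}
Let $\Gamma=\PSL_2(\Z[1/5])$ and $w=\left(\begin{smallmatrix}0&-1\\5&0\end{smallmatrix}\right)$. The Mayer--Vietoris sequence of the tree embeds $\HH_2(\Gamma,\Z)$ in $\HH_1(\Gamma_0(5)/\{\pm1\},\Z)\simeq\Z\oplus(\Z/2)^2$. The element $w$ reverses the standard edge and interchanges the two cusps of $\Gamma_0(5)$. So it acts trivially on $\HH_2(\Gamma,\Q)$, and $2(1-w)$ annihilates $\HH_2(\Gamma,\Z)$. Hence $(J_\omega/wJ_\omega)^2$ lifts to a parabolic rigid meromorphic cocycle $J$ with divisor $D=2(\omega)-2(w\omega)$.

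Let $\chi\colon\Gamma\to\PSL_2(\mathbb F_3)\to\mu_3$ be a non-trivial character. It is a parabolic rigid meromorphic cocycle with divisor zero. Conjugation by $w$ inverts $\chi$, since $5$ is not a square modulo $3$. Take $\omega=\sqrt3$. Its automorph $\left(\begin{smallmatrix}2&3\\1&2\end{smallmatrix}\right)^{\pm1}$ has order $3$ in $\PSL_2(\mathbb F_3)$. For the pair $(\chi,J)$ we therefore get
\[
\zeta=\chi[D]=\chi(\gamma_\omega)^4\ne1 .
\]
\end{example}

\begin{example}\label{ex:cusp}
Let $\Gamma$ be the principal congruence subgroup of level $2$ in $\Gamma(1)=\PSL_2(\Z[1/3])$. It is torsion-free. Let $\epsilon$ be an edge with ends $v_0,v_1$. The curves $\Gamma_{v_i}\backslash\mathcal H$ are spheres with three punctures, and $\Gamma_\epsilon\backslash\mathcal H\simeq Y_0(12)$ is a sphere with six punctures. The abelianizations of $\Gamma$ and $\Gamma(1)$ are finite \cite{Ma}. Mayer--Vietoris thus gives $\HH_2(\Gamma,\Z)\simeq\Z$ and $\HH_2(\Gamma(1),\Q)\simeq\Q$. So $\Gamma(1)$ acts trivially on $\HH_2(\Gamma,\Z)$.

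Identify $\HH^1(\Gamma_\epsilon,\Z)$ and $\HH^1(\Gamma_{v_i},\Z)$ with the cuspidal divisors of degree zero, so that corestriction is push-forward. Each of the three $\Gamma$-orbits of cusps is a single orbit for $\Gamma_{v_i}$ and splits into two orbits for $\Gamma_\epsilon$. The difference of these two is killed by both corestrictions. By the description of $\Ax/\C_p^\times$ through harmonic cochains, it is the image of a class $\theta\in\HH^1(\Gamma,\Ax/\C_p^\times)$. Choose $g_0\in\Gamma(1)$ that moves this $\Gamma$-orbit of cusps. Then $\theta/g_0\theta$ has non-zero image in $\HH^1(\Gamma_\epsilon,\Z)$ and trivial lifting obstruction. Let $A\in\HH^1(\Gamma,\Ax)$ be a lift.

The valuation of $A(\gamma)$ on the affinoid of $v_i$ is a homomorphism $\phi_i\colon\Gamma_{v_i}\to\Q$. Up to sign, $\phi_0-\phi_1$ is the image of $A$ in $\HH^1(\Gamma_\epsilon,\Z)$. So we may assume that $\phi_0\neq0$. Then $\phi_0$ does not vanish identically on any coset of a subgroup of finite index. Hence it is non-zero on some element whose trace is divisible by $3$. This element is hyperbolic, and it fixes an RM point $\tau$ that reduces to $v_0$.

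The sum of the conjugates of $\phi_0$ under $\Gamma(1)_{v_0}/\Gamma_{v_0}$ vanishes, because $\HH^1(\PSL_2(\Z),\Q)=0$. So $|A[\tau]|\neq|A[g\tau]|$ for some $g\in\Gamma(1)_{v_0}$. By Theorem \ref{thm:hecke} with $T=1-g$, a non-zero multiple $D$ of $(\tau)-(g\tau)$ is the divisor of a parabolic rigid meromorphic cocycle $J$. The divisor of $A$ is zero, so reciprocity for $(A,J)$ would give $A[D]=1$. But $|A[D]|\ne1$.
\end{example}

\begin{thebibliography}{FvdP}
\bibitem[BS1]{BS1} A.~Borel and J.-P.~Serre, \emph{Corners and arithmetic groups}, Comment. Math. Helv. 48 (1973), 436--491.
\bibitem[BS2]{BS2} A.~Borel and J.-P.~Serre, \emph{Cohomologie d'immeubles et de groupes $S$-arithm\'etiques}, Topology 15 (1976), 211--232.
\bibitem[Br]{Br} K.~S.~Brown, \emph{Cohomology of groups}, Graduate Texts in Mathematics 87, Springer, 1982.
\bibitem[DGL]{DGL} H.~Darmon, L.~Gehrmann and M.~Lipnowski, \emph{Rigid meromorphic cocycles for orthogonal groups}, Forum Math. Sigma 13 (2025), Paper No. e160.
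\bibitem[DV1]{DV1} H.~Darmon and J.~Vonk, \emph{Singular moduli for real quadratic fields: a rigid analytic approach}, Duke Math. J. 170 (2021), 23--93.
\bibitem[DV2]{DV2} H.~Darmon and J.~Vonk, \emph{Real quadratic Borcherds products}, Pure Appl. Math. Q. 18 (2022), 1803--1865.
\bibitem[DV3]{DV3} H.~Darmon and J.~Vonk, \emph{Arithmetic intersections of modular geodesics}, J. Number Theory 230 (2022), 89--111.
\bibitem[DV4]{DV4} H.~Darmon and J.~Vonk, \emph{$p$-adic Green's functions for real quadratic geodesics}, Res. Number Theory 11 (2025), Paper No. 40.
\bibitem[Do]{Do} A.~Dold, \emph{Lectures on algebraic topology}, Springer, 1972.
\bibitem[FvdP]{FvdP} J.~Fresnel and M.~van der Put, \emph{Rigid analytic geometry and its applications}, Progress in Mathematics 218, Birkh\"auser, 2004.
\bibitem[Ge]{Ge} L.~Gehrmann, \emph{On quaternionic rigid meromorphic cocycles}, arXiv:2009.04957.
\bibitem[GS]{GS} L.~Gehrmann and S.~Sprehe, \emph{On the abundance of rigid meromorphic cocycles for quadratic forms in four variables}, arXiv:2609.24309.
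\bibitem[Gr]{Gr} M.~Greenberg, \emph{Stark--Heegner points and the cohomology of quaternionic Shimura varieties}, Duke Math. J. 147 (2009), 541--575.
\bibitem[GMX]{GMX} X.~Guitart, M.~Masdeu and X.~Xarles, \emph{A quaternionic construction of $p$-adic singular moduli}, arXiv:2010.06898.
\bibitem[MD]{MD} Yu.~Manin and V.~Drinfeld, \emph{Periods of $p$-adic Schottky groups}, J. Reine Angew. Math. 262/263 (1973), 239--247.
\bibitem[Ma]{Ma} G.~A.~Margulis, \emph{Discrete subgroups of semisimple Lie groups}, Springer, 1991.
\bibitem[Sp]{Sp} S.~Sprehe, \emph{Antisymmetry of real quadratic singular moduli}, arXiv:2603.09764.
\end{thebibliography}

\end{document}
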